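\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage{enumitem}
\usepackage[linktocpage]{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vt}{\vartheta}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Fourier inversion for theta functions]{Fourier inversion for theta functions on log Calabi-Yau surfaces and cluster varieties}
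\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fock proposed that the coefficient of a theta function $\vt_r$ in a function $f$ is the period of $f/\vt_r$. Mandel proved this for log Calabi-Yau surfaces under restrictions on $r$ or $f$. We show that every coefficient of every regular function is the period of $f\vt_{kr}/\vt_{(k+1)r}$ once $k$ is large. This holds for all positive log Calabi-Yau surfaces, and for cluster varieties of any rank whose theta functions are Laurent polynomials. The kernels converge to a holomorphic dual basis, and every holomorphic function has a unique convergent theta series. We also determine when Fock's original formula is correct.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On an algebraic torus, every holomorphic function has a Laurent series, and its coefficients are integrals over the compact torus. The purpose of this paper is to extend both statements to log Calabi-Yau surfaces and cluster varieties. The monomials are replaced by the theta functions of \cite{GHK,GHKK}. The main task is to find the correct replacement for their inverses.

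\subsection{Main Results}\label{Results}

Let $V$ be an affine variety of dimension $d$ in one of the classes (S) and (C) of \S\ref{Setup}. Its coordinate ring has a basis of theta functions $\vt_q$, indexed by a lattice $M$, and it carries a canonical volume form $\Omega$.

Suppose first that $V$ is a surface. Let $\gamma$ be a small torus around a node of the boundary, with $\int_\gamma\Omega=1$. For $f=\sum c_q\vt_q$, Fock conjectured that $c_r$ is equal to
\[
\Tr_r(f):=\int_\gamma f\,\vt_r^{-1}\,\Omega .
\]
Mandel \cite[Theorem 1.1]{Man} proved this in two situations: when $r$ lies in the cluster complex, and when $r$ is not in the strong convex hull of any other integral point of the Newton polytope of $f$. He also observed that $\Tr_r(\vt_{3r})=-1$ on the cubic surface, so the conjecture is false in general.

We correct the kernel and obtain a formula with no condition on $r$ or $f$, in any dimension. The degree $\deg f$, defined in \S\ref{Degree}, is comparable to the largest norm of a point $q$ with $c_q\neq0$. The constant $B$ is independent of $f$ and $r$.

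\begin{thm}[\ref{Inversion}, \ref{Nodes}, \ref{Vertices}]\label{InversionIntro}
For each $r\in M$ there is a compact $d$-torus $\gamma\subset V$ with $\int_\gamma\Omega=1$, near which the $\vt_{kr}$ have no zeroes and the limit
\[
Z_r:=\lim_{k\to\infty}\vt_{(k+1)r}/\vt_{kr}
\]
exists uniformly and is nowhere zero. It satisfies
\[
\int_\gamma \vt_q\,Z_r^{-1}\,\Omega=\delta_{q,r}\qquad\text{for all }q\in M.
\]
For every regular function $f=\sum c_q\vt_q$, the formula
\begin{equation}\label{FiniteK}
c_r=\int_\gamma f\,\frac{\vt_{kr}}{\vt_{(k+1)r}}\,\Omega
\end{equation}
holds for all $k>B^2(\deg f)^2$. If $d=2$, it holds for all $k>B\deg f$.

For generic coefficients, the cycle in \eqref{FiniteK} may be placed at any node of the boundary in case \textup{(S)}, and at any vertex of the Newton polytope of $\vt_r$ in case \textup{(C)}.
\end{thm}

Fock's formula is the case $k=0$ of \eqref{FiniteK}. In dimension two, the linear threshold has the best possible order of growth (Example \ref{Kronecker}).

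The expansions in \cite{Man} are finite. Using the dual basis $Z_r^{-1}$, we can treat infinite ones.

\begin{thm}[\ref{Series}]\label{SeriesIntro}
Every holomorphic function $f$ on $V$ has a unique expansion $f=\sum_q c_q\vt_q$ which converges absolutely and uniformly on compact sets. Its coefficients are
\[
c_r=\int_\gamma fZ_r^{-1}\Omega=\lim_{k\to\infty}\int_\gamma f\,\frac{\vt_{kr}}{\vt_{(k+1)r}}\,\Omega .
\]
The families $(c_q)$ which arise are exactly those with $|c_q|^{1/\|q\|}\to0$.
\end{thm}

Finally, we find the exact range of the uncorrected formula. For surfaces, this is the converse to Mandel's cluster complex condition.

\begin{thm}[\ref{Fock}, \ref{FiniteType}]\label{FockIntro}
Suppose that the coefficients are generic, or are positive real numbers. Then $\Tr_r(f)=c_r$ for all $f$ if and only if $\vt_{kr}=\vt_r^k$ for all $k\geq1$, identically in the coefficients. In case \textup{(S)} this happens exactly when $r$ is in the cluster complex. In both cases, Fock's conjecture holds for all $r$ if and only if $V$ is of finite type.
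\end{thm}

\subsection{Setup}\label{Setup}

We work over $\CC$. The two classes of varieties are the following.
\begin{itemize}
\item[(S)] $V$ is a fiber, over the big torus orbit of the base, of the mirror family \cite{GHK} of a positive Looijenga pair. By \cite{LZ}, this includes every smooth affine log Calabi-Yau surface with maximal boundary.
\item[(C)] $V$ is the spectrum of the algebra spanned by the theta functions \cite{GHKK} of a skew-symmetrizable seed, with the principal coefficients specialized to arbitrary nonzero numbers. We assume that all the theta functions are Laurent polynomials. This holds, for example, if the seed is acyclic or has a maximal green sequence \cite[Proposition 0.14]{GHKK}. The exchange matrix need not have full rank.
\end{itemize}
We treat both at once by working with a \emph{bounded positive diagram} (Definitions \ref{Diagram} and \ref{Bounded}). For seeds of full rank, a version of \eqref{FiniteK} holds with no finiteness assumption at all (Corollary \ref{Formal}). We do not treat the mirrors of arbitrary affine log Calabi-Yau varieties of dimension at least three. We also do not know whether the quadratic threshold is optimal.

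\subsection{Outline of the Paper}

In \S\ref{Local} we expand theta functions at a point infinitely near the ray through $r$. In this expansion, $c_r$ is the coefficient of the monomial $z^r$, and $\vt_{kr}$ agrees with $z^{kr}$ to order $\sqrt{k}/B$. The function $Z_r$ will be this monomial. In \S\ref{Degree} and \S\ref{Charts} we show that the formal expansion defines a holomorphic chart at infinity of $V$, for every value of the coefficients. The integral formulas are proved in \S\ref{Integrals}, where a doubling argument gives estimates that are uniform in $k$. In \S\ref{Cycle} we move the cycle, and in \S\ref{FockSection} we prove Theorem \ref{FockIntro}.

\subsection{Relation to Earlier Work}

Several results of \cite{Man} are known in higher rank. The symmetry of the tropical pairing and valuative independence are proved in \cite{CMMM}, and Minkowski sums and polar polytopes are developed in \cite{FM}. We know of no earlier extension of the integral formula. For surfaces, \cite[Remark 6.8]{Man} recovers the remaining coefficients recursively, by repeatedly subtracting the vertex terms.

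Reading off a coefficient near its own ray, as in Lemma \ref{Coefficient}, is the idea behind the multiplication rule of \cite{GHK,GHKK}. Lemma \ref{Support} is a form of the convexity arguments in \cite[\S8]{GHKK}, and a similar bound is used in \cite{Fei}. Convergence of wall-crossing formulas is studied in \cite{KS}. We need only one estimate of this kind, and we prove it directly. Our model for Theorem \ref{SeriesIntro} is Faber's theory in one variable \cite{Fab}: the $\vt_{kr}$ play the role of the Faber polynomials, and $Z_r$ that of the exterior conformal map.

\section{Local Expansions of Theta Functions}\label{Local}

\subsection{Positive Diagrams}

Let $M$ be a lattice with basis $e_1,\dots,e_d$, and let $N$ be its dual. We write $\|\cdot\|$ for the $\ell^1$-norm on $M_\RR$ and for the dual norm on $N_\RR$. Fix a finite set $I$ and vectors $u_i\in M$, $i\in I$. Let $R$ be the completion of $\CC[M][y_i:i\in I]$ at the ideal $\mm=(y_i)$. For $a\in\ZZ_{\geq0}^I$, put
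\[
|a|=\sum a_i,\qquad u(a)=\sum a_iu_i,\qquad x^a=y^az^{u(a)}.
\]
A monomial \emph{occurs} in a series if its coefficient is nonzero, and $\CT$ denotes the coefficient of $z^0$. Inequalities between series are coefficientwise.

\begin{dfn}\label{Diagram}
A \emph{positive diagram} is a consistent scattering diagram in $M_\RR$ whose walls $(\dd,f_\dd)$ have the following form, for some constant $B\geq\max(1,\|u_i\|)$.
\begin{itemize}[noitemsep]
\item $\dd$ is a rational polyhedral cone of dimension $d-1$ in $n_\dd^\perp$, with $n_\dd\in N$ primitive.
\item $f_\dd=1+\sum_{a\neq0}c_ax^a$ with $c_a\in\ZZ_{\geq0}$.
\item If $c_a\neq0$, then $n_\dd(u(a))=0$ and $\|n_\dd\|\leq B|a|$.
\end{itemize}
As usual, only finitely many walls are nontrivial modulo each power of $\mm$.
\end{dfn}

Crossing a wall acts on $R$ by $z^m\mapsto z^mf_\dd^{\pm n_\dd(m)}$. Call $Q\in M_\RR$ \emph{generic} if it lies on no rational hyperplane. A broken line for $q\neq0$ comes from infinity carrying the monomial $z^q$ and ends at $Q$. It has velocity $-m$ while it carries $cy^az^m$. When it crosses a hyperplane $n^\perp$ it may bend, replacing this monomial by another term of $cy^az^mf^{|n(m)|}$, where $f$ is the product of the wall functions at that point. The sum of the final monomials is $\vt_{q,Q}$, and $\vt_{0,Q}=1$. We use three standard facts.
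\begin{itemize}[noitemsep]
\item[(T1)] $z^{-q}\vt_{q,Q}$ is a power series in $x$ with coefficients in $\ZZ_{\geq0}$ and constant term $1$.
\item[(T2)] If $y^az^m$ occurs in $\vt_{q,Q}$, then $y^{ka}z^{km}$ occurs in $\vt_{kq,Q}$ for each $k\geq1$.
\item[(T3)] The path-ordered product from $Q$ to $Q'$ takes $\vt_{q,Q}$ to $\vt_{q,Q'}$.
\end{itemize}
The first is immediate, and the second follows by running a broken line $k$ times as fast. For the third, see \cite{CPS} or \cite[Theorem 3.5]{GHKK}.

By (T3), the copies of $R$ attached to the points $Q$ are identified with a single ring $\widehat A$. The $\vt_q$ form a topological $\CC[[y]]$-basis of $\widehat A$. Wall-crossings preserve the form $d\log z=d\log z_1\wedge\dots\wedge d\log z_d$, where $z_j=z^{e_j}$. Hence the bracket
\[
\{f_1,\dots,f_d\}=\det\left(z_j\,\partial f_i/\partial z_j\right)
\]
is well-defined on $\widehat A$.

\subsection{Expansions Near a Ray}

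A \emph{flag at} $r\in M$ is an ordered basis $r_1,\dots,r_d$ of $M$ with $r\in\ZZ_{\geq0}r_1$. Fix a flag, and put $r(\epsilon)=r_1+\epsilon r_2+\dots+\epsilon^{d-1}r_d$. For $L\geq0$, remove from $M_\RR$ the hyperplanes $n^\perp$ with $n\in N$ and $0<\|n\|\leq BL$. Let $\cC_L$ be the component which contains $r(\epsilon)$ for small $\epsilon>0$.

This is an open convex cone with $r$ in its closure, and it meets no wall which is nontrivial modulo $\mm^{L+1}$. So we get an isomorphism
\[
\iota:\widehat A\to R,\qquad \iota(\vt_q)\equiv\vt_{q,Q}\pmod{\mm^{L+1}}\quad\text{for generic }Q\in\cC_L .
\]

\begin{lem}\label{Coefficient}
Let $f\in\widehat A$ and $s\in\overline{\cC_L}\cap M$. Modulo $\mm^{L+1}$, the coefficient of $\vt_s$ in $f$ equals the coefficient of $z^s$ in $\iota(f)$. For a flag at $s$, the two are equal.
\end{lem}
\begin{proof}
Consider a broken line with endpoint $Q\in\cC_L$ and final monomial $cy^az^s$, where $|a|\leq L$. Its last bend would lie on $Q+\RR_{\geq0}s\subset\cC_L$, so it has no bends. Thus the coefficient of $z^s$ in $\iota(\vt_q)$ is congruent to $\delta_{q,s}$.
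\end{proof}

In particular, $\Tr(f):=\CT(\iota(f))$ is the coefficient of $\vt_0$, for any flag. The lemma also shows that $\vt_p\vt_q$ is $\vt_{p+q}$ plus a combination, with non-negative integer coefficients, of terms $y^a\vt_s$ with $a\neq0$.

\subsection{Theta Functions Along a Ray}

Fix a flag at $r$, and define power series $F_k(x)$ by
\[
\iota(\vt_{kr})=z^{kr}F_k(x).
\]
By the last remark, $F_{j+k}\leq F_jF_k$.

\begin{lem}\label{Straight}
If $x^a$ occurs in $F_k$ and $a\neq0$, then $|a|\geq\sqrt k/B$. If $d=2$, then $|a|\geq k/B$.
\end{lem}
\begin{proof}
We may assume $r\neq0$. Put $L=|a|$, and let $\Gamma$ be a broken line which ends at $Q\in\cC_L$ and contributes $x^a$. Each of its exponents has the form $m=kr+u(b)$ with $|b|\leq L$.

The first bend is on a hyperplane $n^\perp$ with $\|n\|\leq BL$ and $n(r)\neq0$. Choose the sign so that $n(r)\geq1$. Then $n(Q)>0$, since $r\in\overline{\cC_L}$ and $n^\perp$ misses $\cC_L$. So $n$ increases along some later segment, and the exponent of that segment has $n(m)<0$. This gives $k\leq n(kr)<-n(u(b))\leq B^2L^2$.

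Now let $d=2$. We use the Euclidean inner product and choose $Q$ with $Q\cdot r>0$. Bends change the velocity in the radial direction, so $\Gamma\wedge\Gamma'$ is constant. It is nonzero because $Q$ is generic. Hence $\Gamma$ turns monotonically about the origin, starting from the direction $r$.

If $\Gamma$ turned by less than $\pi$, it would stay in the sector between $r$ and $Q$. That sector lies in $\cC_L$, so $\Gamma$ would have no bends. Therefore $\Gamma$ meets the ray through $-r$. Afterwards $\Gamma\cdot r$ must increase, so some exponent has $m\cdot r<0$. Thus $k<\|u(b)\|\leq BL$.
\end{proof}

Theta functions are units in $\widehat A$, so we already have a formal inversion formula.

\begin{cor}\label{Formal}
For any positive diagram, $\Tr(\vt_q\vt_{kr}\vt_{(k+1)r}^{-1})-\delta_{q,r}$ involves only monomials $y^a$ with $q+u(a)=r$ and $|a|\geq\sqrt k/B$. If the $u_i$ are linearly independent, it vanishes for all large $k$.
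\end{cor}
\begin{proof}
The trace is $\CT\left(\iota(\vt_q)z^{-r}F_k/F_{k+1}\right)$, and $\CT(\iota(\vt_q)z^{-r})=\delta_{q,r}$ by Lemma \ref{Coefficient}. Now apply Lemma \ref{Straight}. If the $u_i$ are independent, there is at most one $a$ with $q+u(a)=r$.
\end{proof}

We call $r$ \emph{real} if $\vt_{kr}=\vt_r^k$ in $\widehat A$ for all $k\geq1$.

\begin{lem}\label{Real}
For any flag at $r$, the point $r$ is real if and only if $F_1=1$.
\end{lem}
\begin{proof}
If $F_1=1$, then $1\leq F_k\leq F_1^k=1$, so $r$ is real. If $r$ is real, then $F_k-1=F_1^k-1$ has the same order of vanishing as $F_1-1$. By Lemma \ref{Straight} this order tends to infinity with $k$, so $F_1=1$.
\end{proof}

\section{Degree Functions}\label{Degree}

\subsection{Bounded Diagrams}

\begin{dfn}\label{Bounded}
A \emph{degree function of weight} $\lambda\in\{0,1\}$ is a function $\psi:M\to\ZZ$ such that $\psi(kq)=k\psi(q)$ for $k\geq0$, and
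\[
\psi(s)+\lambda|a|\leq\psi(p)+\psi(q)\qquad\text{whenever $y^a\vt_s$ occurs in $\vt_p\vt_q$.}
\]
A positive diagram is \emph{bounded} if it has a degree function $\varphi$ of weight $1$ which is positive on $M\setminus\{0\}$. We fix such a $\varphi$, and put $\deg(\sum c_q\vt_q)=\max_{c_q\neq0}\varphi(q)$.
\end{dfn}

Degree functions are subadditive, since $\vt_{p+q}$ occurs in $\vt_p\vt_q$. The next lemma is Thurston's observation on integral norms \cite{Thu}. We include a proof because $\psi$ need not be symmetric.

\begin{lem}\label{PL}
A degree function $\psi$ is the maximum of finitely many elements of $N$.
\end{lem}
\begin{proof}
Only finitely many $\ell\in N$ satisfy $\ell\leq\psi$. So it suffices to find, for each flag, such an $\ell$ with $\ell(r_1)=\psi(r_1)$. Put $\psi_0=\psi$ and
\[
\psi_i(m)=\lim_{k\to\infty}\left(\psi_{i-1}(kr_i+m)-k\psi_{i-1}(r_i)\right).
\]
This is a non-increasing sequence of integers, bounded below by $-\psi_{i-1}(-m)$. So $\psi_i$ is again integer-valued, homogeneous and subadditive, and $\psi_i\leq\psi_{i-1}$. Moreover $\psi_i(m+r_j)=\psi_i(m)+\psi_{j-1}(r_j)$ for $j\leq i$. Hence $\ell=\psi_d$ is linear and has the required properties.
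\end{proof}

Thus, for each flag, there is a unique $\ell\in N$ such that the cone $\sigma=\{\psi=\ell\}$ contains $r(\epsilon)$ in its interior for small $\epsilon>0$. We call $\ell$ the \emph{slope} of $\psi$ at the flag. Note that $\ell\leq\psi$ and $r_1\in\sigma$. Like any full-dimensional cone, $\sigma$ contains a basis of $M$.

\begin{lem}\label{Support}
If $y^az^m$ occurs in $\iota(\vt_q)$, then $\ell(m)+\lambda|a|\leq\psi(q)$.
\end{lem}
\begin{proof}
Put $L=|a|$. The open cone $\cC_L$ meets the interior of $\sigma$, so we can choose $s\in\cC_L\cap M$ with $p:=s-m\in\sigma$. By positivity, $y^az^s$ occurs in $\iota(\vt_q\vt_p)$. By Lemma \ref{Coefficient}, $y^a\vt_s$ occurs in $\vt_q\vt_p$. Hence $\ell(s)+\lambda|a|\leq\psi(s)+\lambda|a|\leq\psi(q)+\ell(p)$.
\end{proof}

For a bounded diagram, $\varphi$ is comparable to $\|\cdot\|$, and products of theta functions are finite sums. So $A=\bigoplus_q\CC[y]\vt_q$ is a subring of $\widehat A$.

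\begin{lem}\label{Generation}
For a bounded diagram, $A$ is closed under the bracket. There is a finite set of theta functions such that each $\vt_q$ is a polynomial of degree at most $\varphi(q)$ in them, with coefficients in $\CC[y]$.
\end{lem}
\begin{proof}
By positivity, a monomial which occurs in $\iota(\{\vt_{q_1},\dots,\vt_{q_d}\})$ also occurs in $\iota(\vt_{q_1}\cdots\vt_{q_d})$. By Lemma \ref{Coefficient}, each $y^a\vt_s$ which occurs in the bracket then occurs in the product. This proves the first claim.

For the second, choose generators for the monoids $\sigma\cap M$, where $\sigma$ runs over the domains of linearity of $\varphi$. Any $q$ is a sum $p_1+\dots+p_n$ of nonzero generators with $\sum\varphi(p_i)=\varphi(q)$, so $n\leq\varphi(q)$. The difference $\vt_{p_1}\cdots\vt_{p_n}-\vt_q$ involves only terms $y^a\vt_s$ with $a\neq0$, and these have $\varphi(s)<\varphi(q)$. The claim follows by induction.
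\end{proof}

For $t\in(\CC^*)^I$, we put $A_t=A/(y_i-t_i)$ and $V=V_t=\Spec A_t$. We call $t$ the \emph{coefficients}.

\subsection{Surfaces}\label{Surfaces}

Let $(Y,D)$ be a positive Looijenga pair. After a deformation and a toric blowup, we may assume that $D$ supports an ample divisor and that there is a toric model $Y\to\overline Y$. Let $E_i$, $i\in I$, be its exceptional curves. Let $M$ be the cocharacter lattice of $\overline Y$, and let $u_i$ generate the ray of the boundary component that $E_i$ meets.

We restrict the mirror family to the subtorus of the base on which all classes pulled back from $\overline Y$ equal $1$, and we put $y_i=z^{-E_i}$. The torus $(\CC^*)^{D}$ acts on the family \cite[\S5]{GHK}, and each of its orbits in the big torus of the base meets this subtorus. The action multiplies $\vt_q$ by a scalar $c(q)$ with $c(kq)=c(q)^k$. This does not affect our formulas, so nothing is lost by the restriction.

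By \cite[\S3]{GHK}, the restricted theta functions are those of the consistent diagram generated by the lines $(\RR u_i,\,1+y_iz^{u_i})$; see also \cite[\S3.5]{Man}. Its wall functions have non-negative integer coefficients by \cite[Theorem 1.13]{GHKK}, as in \cite[Remark 4.4]{Man}. A wall carrying $x^a$ is parallel to $u(a)\neq0$, so $\|n_\dd\|\leq\|u(a)\|$. The diagram is therefore positive.

Choose $H=\sum h_jD_j$, with $h_j\in\ZZ_{>0}$, such that $H-\sum E_i$ is ample. Let $\varphi$ be linear on the cones of the fan of $\overline Y$, with value $h_j$ on the generator of the $j$-th ray. If $z^\beta\vt_s$ occurs in $\vt_p\vt_q$, then $\beta$ is effective, and equivariance gives $\varphi(p)+\varphi(q)=\varphi(s)+H\cdot\beta$. The monomial $z^\beta$ restricts to $y^a$ with $a_i=E_i\cdot\beta$, so $|a|\leq H\cdot\beta$. Hence the diagram is bounded.

\subsection{Cluster Varieties}\label{Clusters}

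Given a skew-symmetrizable seed, let $M$ be the character lattice of its cluster torus, with basis given by the cluster variables $X_j=X^{e_j}$. Let $I$ be the set of unfrozen indices, and let the $u_i$ be the exponents given by the exchange matrix. The cluster scattering diagram with principal coefficients is pulled back from $M_\RR$. There it is generated by the coordinate hyperplanes $\{m_i=0\}$ with functions $1+y_iz^{u_i}$.

The wall functions have non-negative integer coefficients by \cite[Theorem 1.13]{GHKK}. A wall carrying $x^a$ is normal to the vector obtained from $a$ by applying the skew-symmetrizer, so $\|n_\dd\|=O(|a|)$. Thus the diagram is positive.

For $Q$ in the positive chamber, $\vt_{q,Q}$ is the Laurent expansion in the initial cluster. We write $X$ instead of $z$ for this expansion, and we have $\vt_{e_j}=X_j$. In case (C) these expansions are Laurent polynomials, and we put
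\[
\varphi(q)=\max\{\|m\|+|a| : y^aX^m\text{ occurs in }\vt_q\}\geq\|q\|.
\]
If $y^a\vt_s$ occurs in $\vt_p\vt_q$, then each of its monomials occurs in $\vt_p\vt_q$. This gives the inequality in Definition \ref{Bounded}. Homogeneity follows from subadditivity and (T2). So this diagram is also bounded.

\section{Charts at Infinity}\label{Charts}

From now on the diagram is bounded.

\subsection{An Exponential Bound}

\begin{lem}\label{Exponential}
There is a constant $C\geq1$ such that, for every flag and all $m,q_1,\dots,q_n\in M$, the coefficient of $z^m$ in $\iota(\vt_{q_1}\cdots\vt_{q_n})$ is a polynomial in $y$ whose value at $y=(1,\dots,1)$ is at most $C^{\|m\|+\sum\|q_i\|}$.
\end{lem}
\begin{proof}
Put $W=\sum_j(\vt_{e_j}+\vt_{-e_j})$. Then $\vt_q$ occurs in $W^{\|q\|}$, and $z^{-m}$ occurs in $\iota(W)^{\|m\|}$. By positivity, the coefficient in question is bounded by $\Tr(W^{\|m\|+\sum\|q_i\|})$. Now $\Tr(W^n)$ is a polynomial in $y$ with non-negative coefficients and degree $O(n)$. It therefore suffices to bound it exponentially in $n$ at a single point $y=(\epsilon,\dots,\epsilon)$ with $\epsilon>0$.

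Fix a flag. Let $\Phi$ be the continuous $\CC[[y]]$-automorphism of $R$ which takes $z_j$ to $w_j:=\iota(\vt_{e_j})$. By (T1), it restricts to a bijection of each $z^q\CC[[x]]$. Write $\tilde f=\Phi^{-1}\iota(f)$. Then $\tilde\vt_{e_j}=z_j$, and $\tilde\vt_q=z^qG_q(x)$ for some power series $G_q$.

We claim that $G_q$ converges near $x=0$. Consider the $|I|+d+1$ elements $y_i$, $\vt_{e_j}$ and $\vt_q$. By boundedness, the monomials of degree at most $n$ in them span a space of dimension $O(n^{|I|+d})$. So they are algebraically dependent, and $P(y,z,z^qG_q)=0$ for some polynomial $P\neq0$. Substitute $y_i=x_iz^{-u_i}$ and collect the powers of $z$, which are linearly independent over $\CC[[x]]$. This shows that $G_q$ is algebraic over $\CC(x)$, and algebraic power series converge.

Put $J=\{w_1,\dots,w_d\}/(w_1\cdots w_d)$, so that $d\log w=J\,d\log z$. The form $w^m\,d\log w$ is exact for $m\neq0$. The form $d\log w-d\log z$ is also exact, because $\log(w_j/z_j)\in R$. Exact forms have no constant term, so $\CT(\Phi(h)J)=\CT(h)$ for all $h\in R$. Therefore
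\[
\Tr(W^n)=\CT\left(\tilde W^n/\Phi^{-1}(J)\right).
\]
By Lemma \ref{Generation} and the claim, $\tilde W$ and $\Phi^{-1}(J)$ are holomorphic near $\{|z_j|=1,\ y=0\}$. The second is equal to $1$ at $y=0$. So for small $\epsilon$, the right-hand side at $y=(\epsilon,\dots,\epsilon)$ is an integral over $\{|z_j|=1\}$, and it grows at most exponentially in $n$.
\end{proof}

\subsection{Construction of the Charts}

Fix $t\in(\CC^*)^I$ and a flag, and let $\ell$ be the slope of $\varphi$. By Lemma \ref{Support}, the coefficient of $z^m$ in $\iota(\vt_q)$ has degree at most $\varphi(q)-\ell(m)$ in $y$. Setting $y=t$, we obtain a formal Laurent series $\iota_t(f)$ for each $f\in A_t$. By Lemma \ref{Exponential}, its coefficients grow at most exponentially in $\|m\|$.

Let $\Log:\Hom(M,\CC^*)\to N_\RR$ be defined by $(\Log z)(m)=\log|z^m|$. Define an open convex cone and a tube over it by
\[
K=\{\tau\ell+\xi:\tau>0,\ \|\xi\|<\tau/2B\},\qquad \cT_\rho=\Log^{-1}(\rho\ell+K).
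\]
For $z\in\cT_\rho$ we can write $\Log z=\tau\ell+\xi$ with $\tau>\rho$ and $\|\xi\|<\tau/2B$. If $x^a$ occurs in $z^{-q}\iota(\vt_q)$, then Lemma \ref{Support} gives $\ell(u(a))\leq\varphi(q)-\ell(q)-|a|$. Hence, at $y=t$,
\begin{equation}\label{Small}
|x^a|\leq e^{\tau(\varphi(q)-\ell(q))}\,\eta^{|a|},\qquad\text{where }\eta:=e^{-\rho/2}\max_i|t_i| .
\end{equation}

Let $K'\subset N_\RR$ be the convex cone of functionals which are bounded above on the $z$-exponents of each $\iota(\vt_q)$. By \eqref{Small}, it contains $K$.

\begin{lem}\label{Dominant}
Let $\xi$ be in the interior of $K'$, and let $f\in A_t$. Then $\iota_t(f)$ converges absolutely when $\Log z$ is far out in a small cone about $\xi$. Suppose that $\xi$ has a unique maximum $m_0$ on the exponents. Then $\iota_t(f)=cz^{m_0}(1+h)$, and the sum of the absolute values of the terms of $h$ tends to $0$ as $\Log z\to\infty$ in such a cone. The same holds for $z_j\,\partial h/\partial z_j$.
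\end{lem}
\begin{proof}
Since $\xi$ is an interior point, there are $c_1,c_2>0$ with $\xi'(m)\leq c_1-c_2\|m\|$ for all exponents $m$ and all $\xi'$ near $\xi$. The claims follow because the coefficients grow at most exponentially.
\end{proof}

\begin{prop}\label{Chart}
For large $\rho$, there is an injective holomorphic immersion $\Psi:\cT_\rho\to V$ with $\Psi^*f=\iota_t(f)$ for all $f\in A_t$. On each compact subset of $\cT_\rho$, we have $|\Psi^*\vt_q|\leq c^{\|q\|}$ for some constant $c$.

The scheme $V$ is reduced of pure dimension $d$. Its irreducible components are the Zariski closures of the images of the maps $\Psi$, as the flag varies.
\end{prop}
\begin{proof}
The coefficient of $x^a$ in $z^{-q}\iota(\vt_q)$ is at most $C^{2\|q\|+B|a|}$. Take $\rho$ so large that $C^B\eta\leq1/2$. Then \eqref{Small} shows that every $\iota_t(\vt_q)$ converges locally uniformly on $\cT_\rho$, with the stated bound. The resulting homomorphism $A_t\to\mathcal{O}(\cT_\rho)$ defines $\Psi$.

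Choose a basis $p_1,\dots,p_d$ of $M$ with $\varphi(p_j)=\ell(p_j)$. By \eqref{Small}, $\Psi^*\vt_{p_j}=z^{p_j}(1+h_j)$, where $h_j$ and its logarithmic derivatives tend to $0$ uniformly on $\cT_\rho$ as $\rho\to\infty$. The universal cover of $\cT_\rho$ is convex in logarithmic coordinates. There the map $(\log\Psi^*\vt_{p_j})_j$ is the identity plus a periodic map with small derivative. So $\Psi$ is an injective immersion for large $\rho$.

The kernel of $\Psi^*$ is prime, and the quotient has dimension at least $d$. On the other hand, $\dim A_t\leq d$, because products of $n$ generators span a space of dimension $O(n^d)$. So each kernel is a minimal prime. By Lemma \ref{Coefficient}, the intersection of the kernels over all flags is zero. This proves the last two claims.
\end{proof}

The bracket defines a $d$-vector field on the smooth locus of $V$. It corresponds under $\Psi$ to the standard one, so it is nonzero on every component. We define $\Omega$ to be $(2\pi i)^{-d}$ times the inverse rational $d$-form. Then
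\[
\Psi^*\Omega=(2\pi i)^{-d}\,d\log z .
\]
In case (C), $\Omega$ restricts to $(2\pi i)^{-d}d\log X$ on the cluster torus. In case (S), we identify it with the usual form in Proposition \ref{Nodes}.

Choose $h\in A_t$ which vanishes on the singular locus of $V$ and has $\Psi^*h\neq0$. Apply Lemma \ref{Dominant} to $h$, with a $\xi\in K$ whose coordinates are independent over $\QQ$. We obtain a smaller unbounded tube which $\Psi$ maps isomorphically onto an open subset of the smooth locus.

By a \emph{torus at infinity for $r$} we mean the image $\gamma$ of a fiber of $\Log$ far out in this smaller tube, for a flag at $r$. We orient it so that $\int_\gamma\Omega=1$. Then $\int_\gamma h\,\Omega=\CT(\Psi^*h)$ for every function $h$ holomorphic near $\gamma$.

\section{Integral Formulas}\label{Integrals}

\subsection{The Inversion Formula}

Fix a flag at $r$. The bound of Lemma \ref{Exponential} on the coefficients of $F_k$ grows exponentially with $k$. We now remove this dependence.

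\begin{lem}\label{Doubling}
There is an $\epsilon>0$ such that $|F_k(x)-1|\leq\min(2^{-1},2^{-\sqrt k/B})$ for all $k\geq1$ and all $x$ with $|x_i|\leq\epsilon$.
\end{lem}
\begin{proof}
Put $g_k(\epsilon)=F_k(\epsilon,\dots,\epsilon)$. This series has non-negative coefficients, and it has positive radius of convergence by Lemma \ref{Exponential}. We have $g_{j+k}\leq g_jg_k$. By Lemma \ref{Straight}, for $0<\theta\leq1$,
\begin{equation}\label{Shrink}
g_k(\theta\epsilon)-1\leq\theta^{\max(1,\sqrt k/B)}\left(g_k(\epsilon)-1\right).
\end{equation}
Choose $\epsilon_0>0$ with $g_1(\epsilon_0)\leq2$ and $g_2(\epsilon_0)\leq2$. Put $\epsilon_{i+1}=3^{-B2^{-i/2}}\epsilon_i$. We claim that $g_k(\epsilon_i)\leq2$ for $2^i\leq k\leq2^{i+1}$.

Suppose this holds for $i$. Then \eqref{Shrink} gives $g_k(\epsilon_{i+1})\leq4/3$ for the same values of $k$. Every integer in $[2^{i+1},2^{i+2}]$ is a sum of two such values, and $(4/3)^2<2$. This proves the claim.

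Since $\sum2^{-i/2}$ converges, the $\epsilon_i$ decrease to a limit $\epsilon_\infty>0$. So $g_k(\epsilon_\infty)\leq2$ for all $k$. By \eqref{Shrink}, we can take $\epsilon=\epsilon_\infty/2$.
\end{proof}

\begin{thm}\label{Inversion}
Let $\gamma$ be a torus at infinity for $r$. There is a nowhere vanishing holomorphic function $Z_r$ on a neighborhood of $\gamma$ with the following properties.
\begin{enumerate}[noitemsep]
\item $|\vt_{kr}Z_r^{-k}-1|\leq\min(2^{-1},2^{-\sqrt k/B})$ for all $k\geq1$. In particular, the $\vt_{kr}$ have no zeroes there, and $\vt_{(k+1)r}/\vt_{kr}\to Z_r$ uniformly near $\gamma$.
\item $\int_\gamma\vt_qZ_r^{-1}\Omega=\delta_{q,r}$ for all $q\in M$.
\item For $f=\sum c_q\vt_q\in A_t$, Equation \eqref{FiniteK} holds if $k>B^2(\deg f)^2$. If $d=2$, it holds if $k>B\deg f$.
\end{enumerate}
\end{thm}
\begin{proof}
Define $Z_r$ by $\Psi^*Z_r=z^r$. Since $\varphi(kr)=\ell(kr)$, Lemma \ref{Support} shows that every monomial $x^a$ of $F_k$ satisfies
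\begin{equation}\label{Drop}
\ell(u(a))\leq-|a|,
\end{equation}
and \eqref{Small} shows that $|x^a|\leq\eta^{|a|}$ on $\cT_\rho$. Take $\rho$ so large that $\eta\leq\epsilon$. Then (1) follows from Lemma \ref{Doubling}, because $F_k$ has non-negative coefficients. Statement (2) is Lemma \ref{Coefficient}.

For (3), the integral equals $\CT\left(\iota_t(f)z^{-r}F_k/F_{k+1}\right)$, where $1/F_{k+1}$ is expanded as a geometric series. By Lemma \ref{Straight} and the assumption on $k$, the monomials $x^a$ of $F_k/F_{k+1}-1$ have $|a|>\deg f$. They also satisfy \eqref{Drop}, so $\ell(u(a))<-\deg f$. By Lemma \ref{Support}, the exponents $m$ of $\iota_t(f)z^{-r}$ have $\ell(m)\leq\deg f-\varphi(r)\leq\deg f$. So the product of these two series has no constant term, and the integral is $\CT(\iota_t(f)z^{-r})=c_r$.
\end{proof}

\begin{eg}\label{Kronecker}
Take the Kronecker quiver with $t=(1,1)$. There is a point $r$ with $\vt_r=(1+X_1^2+X_2^2)/X_1X_2$, and the $\vt_{kr}$ are the Chebyshev polynomials in $\vt_r$; see for instance \cite[\S1]{CMMM}. Thus $\vt_{kr}=Z^k+Z^{-k}$ for $k\geq1$, where
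\[
Z=Z_r=\tfrac12\Big(\vt_r+\sqrt{\vt_r^2-4}\Big)
\]
is the root of larger modulus. We have $\int_\gamma Z^j\Omega=\delta_{j,0}$, and
\[
\frac{\vt_{kr}}{\vt_{(k+1)r}}=Z^{-1}\left(1+Z^{-2k}-Z^{-2k-2}+\cdots\right)\qquad(k\geq1).
\]
For $f=\vt_{(2k+1)r}$, the integral in \eqref{FiniteK} is therefore $1$, although $c_r=0$. So no fixed $k$ works for all $f$, and the threshold must grow at least linearly with $\deg f$.
\end{eg}

\subsection{Infinite Fourier Series}

We use the following theorem of Sadullaev \cite{Sad}. Let $S\subset\CC^\nu$ be an irreducible algebraic variety, $E$ a closed coordinate ball in its smooth locus, and $E'\subset S$ a compact set. Then there is a constant $c$ such that $\sup_{E'}|P|\leq c^{\deg P}\sup_E|P|$ for every polynomial $P$.

\begin{thm}\label{Series}
If $|c_q|^{1/\|q\|}\to0$, then $\sum c_q\vt_q$ converges absolutely and uniformly on compact subsets of $V$. Every holomorphic function $f$ on $V$ is the sum of such a series. In any locally uniformly convergent expansion $f=\sum c_q\vt_q$, the coefficients are given by the formulas of Theorem \ref{SeriesIntro}.
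\end{thm}
\begin{proof}
Embed $V$ in $\CC^\nu$ using the generators from Lemma \ref{Generation}. Then $\vt_q$ is the restriction of a polynomial of degree $O(\|q\|)$. By Proposition \ref{Chart}, each component of $V$ contains a ball on which $|\vt_q|\leq c^{\|q\|}$. By Sadullaev's theorem, a bound of the same form holds on every compact subset of $V$. This proves the first claim.

Let $\mu$ be a monomial of degree $n$ in the generators, and write $\mu=\sum_sb_{\mu,s}(y)\vt_s$ in $A$. By boundedness, only points with $\|s\|=O(n)$ occur, and $b_{\mu,s}$ has degree $O(n)$. It has non-negative coefficients, and $b_{\mu,s}(1,\dots,1)\leq C^{O(n)}$ by Lemmas \ref{Coefficient} and \ref{Exponential}. So for each $\varrho\geq1$ there is a constant $C_\varrho$ with
\[
\sum_s|b_{\mu,s}(t)|\,\varrho^{\|s\|}\leq C_\varrho^{\,n}.
\]

By Cartan's Theorem B, $f$ is the restriction of an entire function $\sum_\mu f_\mu\mu$ on $\CC^\nu$. Put $c_s=\sum_\mu f_\mu b_{\mu,s}(t)$. For every $\varrho\geq1$,
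\[
\sum_s|c_s|\varrho^{\|s\|}\leq\sum_\mu|f_\mu|C_\varrho^{\deg\mu}<\infty .
\]
Hence $|c_s|^{1/\|s\|}\to0$. Together with the bound on $|\vt_s|$, this also shows that the double series $\sum_{\mu,s}f_\mu b_{\mu,s}(t)\vt_s$ converges absolutely. Rearranging it gives $f=\sum c_s\vt_s$.

The formulas for the coefficients follow from Theorem \ref{Inversion}(1) and (2), by integrating term by term.
\end{proof}

\section{Independence of the Cycle}\label{Cycle}

Let $\gamma$ be a torus at infinity for $r\neq0$. We show that the integral $\int_\gamma h\,\vt_r^{-1}\Omega$, for regular $h$, can be computed on the usual cycles. A flag at $r$ is also a flag at $(k+1)r$, so these results apply to \eqref{FiniteK}. For $r=0$ the integral is the coefficient of $\vt_0$, and the same proofs work with any flag.

\subsection{Surfaces}

Let $V$ be a generic fiber in case (S). By \cite{LZ}, $V=Y'\setminus D'$ for a Looijenga pair $(Y',D')$. After toric blowups, we may assume that $D'$ has simple normal crossings and that the closure of $\{\vt_r=0\}$ contains no node. Let $\gamma_0$ be a small torus around a node. Let $\Omega_0$ be the volume form with simple poles along $D'$ and $\int_{\gamma_0}\Omega_0=1$. By \cite[Lemma 6.3]{Man}, the integral $\int_{\gamma_0}h\,\vt_r^{-1}\Omega_0$ does not depend on the node.

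\begin{prop}\label{Nodes}
The form $\Omega$ is a constant multiple of $\Omega_0$, and $\int_\gamma h\,\vt_r^{-1}\Omega=\int_{\gamma_0}h\,\vt_r^{-1}\Omega_0$ for all $h\in A_t$.
\end{prop}
\begin{proof}
The bracket is a regular bivector field on $V$, so $\Omega_0=g\,\Omega$ for some nonzero $g\in A_t$.

Take any flag, and choose $\xi\in K$ with $\xi(r_1)>0$ and with coordinates independent over $\QQ$. Taking the maximum of $\xi$ on the exponents of $\iota_t(f)$, and negating it, defines a valuation of $\CC(V)$ with residue field $\CC$. Its center on $Y'$ is therefore a closed point $P$. By Lemma \ref{Dominant}, the tori $\Psi(\Log^{-1}(\tau\xi))$ tend to $P$ as $\tau\to\infty$.

Choose algebraic local coordinates $w_1,w_2$ at $P$ such that $D'$ is locally a union of axes, possibly empty. Then $\Psi^*w_j=c_jz^{m_j}(1+o(1))$ with $\xi(m_j)<0$. We have
\[
\Omega_0=(\text{unit})\cdot w_1^{i_1}w_2^{i_2}\,d\log w_1\wedge d\log w_2,
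\]
where $i_j=0$ if $\{w_j=0\}\subset D'$, and $i_j=1$ otherwise. Pulling back by $\Psi$, we see that $\Psi^*g$ is bounded on these tori, and that it tends to $0$ unless $P$ is a node.

Suppose that $\vt_q$ occurs in $g$ for some $q\neq0$. For a flag at $q$, the monomial $z^q$ occurs in $\Psi^*g$, and $\xi(q)>0$. This contradicts boundedness. So $g$ is a nonzero constant, and hence $P$ is a node for every flag.

Now take the flag used to define $\gamma$. On $\Psi(\cT_\rho)$ the function $\vt_r$ has no zeroes, and $\gamma$ is homologous there to the tori above. For large $\tau$ these lie in a punctured bidisc at $P$, where they are homologous to a multiple of the torus around $P$. So the two integrals agree up to a constant independent of $h$. Taking $h=\vt_r$ shows that the constant is $1$.
\end{proof}

\subsection{Cluster Varieties}

In case (C), regard elements of $A$ as Laurent polynomials in $X$ with coefficients in $\CC[y]$. For $v\in N$, let $\deg_v(f)$ be the maximum of $v$ on the exponents of $f$, and put $\psi_v(q)=\deg_v(\vt_q)$. As in \S\ref{Clusters}, $\psi_v$ is a degree function, now of weight $0$. We need the valuative independence theorem \cite[Theorem 1.1]{CMMM}, which gives
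\begin{equation}\label{VIT}
\deg_v\Big(\sum c_q(y)\vt_q\Big)=\max_{c_q\neq0}\psi_v(q).
\end{equation}
Fix a flag at $r$, and let $\ell_v$ be the slope of $\psi_v$. By Lemma \ref{Support}, $\ell_v\in K'$. Let $\deg_v'(f)$ be the maximum of $\ell_v$ on the $z$-exponents of $\iota(f)$.

\begin{lem}\label{SameValuation}
We have $\deg_v'=\deg_v$ on $A$.
\end{lem}
\begin{proof}
Lemma \ref{Support} and \eqref{VIT} give $\deg_v'\leq\deg_v$. Suppose that $\deg_v'(g)<\deg_v(g)$ for some $g$. Choose a basis $p_1,\dots,p_d$ of $M$ with $\psi_v(p_j)=\ell_v(p_j)$.

The $v$-leading forms of $g,\vt_{p_1},\dots,\vt_{p_d}$ are $d+1$ nonzero homogeneous elements of the domain $\CC(y)[M]$. So they satisfy a polynomial relation over $\CC[y]$. We may take it to be homogeneous of some $v$-degree $\Delta$, and not divisible by the first variable. Thus there is an element
\[
h=\sum_{i\geq0}g^iP_i(\vt_{p_1},\dots,\vt_{p_d}),\qquad P_0\neq0,
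\]
whose terms have $v$-degree $\Delta$, but with $\deg_v(h)<\Delta$.

Now $h$ and all the terms with $i\geq1$ have $\deg_v'<\Delta$. Hence so does $P_0(\vt_{p_1},\dots,\vt_{p_d})$. But the part of lowest order in $y$ of its image under $\iota$ is that of $P_0(z^{p_1},\dots,z^{p_d})$. This part is nonzero, and $\ell_v$ equals $\Delta$ on its exponents. This is a contradiction.
\end{proof}

\begin{prop}\label{Vertices}
Let $m_0$ be a vertex of the Newton polytope of $\vt_r\in\CC[y][M]$ whose coefficient does not vanish at $t$. For $h\in A_t$, the integral $\int_\gamma h\,\vt_r^{-1}\Omega$ is the constant term of the Laurent expansion of $h/\vt_r$ at $m_0$. Equivalently, it is the integral over $\{\Log X=\tau v\}$, for $\tau\gg0$ and $v$ in the open normal cone of $m_0$.
\end{prop}
The condition on $t$ holds if $t$ is generic or positive.
\begin{proof}
We may take $h=\vt_q$. As in the proof of Theorem \ref{Inversion},
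\begin{equation}\label{Geometric}
\int_\gamma h\,\vt_r^{-1}\Omega=\sum_{j\geq0}\CT\left(\iota_t(h)z^{-r}(1-F_1)^j\right).
\end{equation}
By \eqref{Drop} this sum is finite, and it is a polynomial in $t$. The constant term at $m_0$ is a rational function of $t$, regular where the vertex coefficient is nonzero. So we may assume that $t$ is generic.

By Lemma \ref{SameValuation}, $v(e_j)=\deg_v'(X_j)$, so the map $v\mapsto\ell_v$ is injective on $N$. Since $\ell_v\leq\psi_v$, we also have $\|\ell_v\|=O(\|v\|)$.

Call $\xi$ \emph{bad} if it lies on the boundary of $K'$, or if it lies in the interior and has more than one maximum on the exponents of one of the series $\iota(X_1),\dots,\iota(X_d),\iota(\vt_r)$. The bad functionals form a closed cone of measure zero. This cone contains only $o(n^d)$ lattice points of norm at most $n$. The open normal cone of $m_0$ contains a positive proportion of the lattice points. So it contains a $v\in N$ for which $\ell_v$ is not bad.

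Let $T_\tau=\Log^{-1}(\tau\ell_v)$ with $\tau$ large. By Lemma \ref{Dominant}, on $T_\tau$ we have
\[
\iota_t(X_j)=c_jz^{m_j}(1+o(1)),\qquad c_j\neq0,\qquad \ell_v(m_j)=v(e_j).
\]
So the map $\Xi=(\iota_t(X_1),\dots,\iota_t(X_d))$ takes $T_\tau$ into the tube over a ball of fixed radius about $\tau v$. In this tube, the vertex term of $\vt_r$ dominates.

Clearing denominators shows that $\Xi^*f=\iota_t(f)$ for $f\in A_t$. Also $\Xi^*d\log X=d\log z$, because $\{X_1,\dots,X_d\}=X_1\cdots X_d$. Hence $\Xi(T_\tau)$ is homologous in the tube to $\{\Log X=\tau v\}$. The constant term at $m_0$ is therefore
\[
(2\pi i)^{-d}\int_{T_\tau}\frac{\iota_t(h)}{\iota_t(\vt_r)}\,d\log z .
\]
Finally, $\deg_v'(\vt_r)=\psi_v(r)=\ell_v(r)$, so the dominant term of $\iota_t(\vt_r)$ on $T_\tau$ is $z^r$. Expanding in a geometric series gives the right-hand side of \eqref{Geometric}.
\end{proof}

\section{Fock's Conjecture}\label{FockSection}

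For any bounded diagram, define $\Tr_r(f)=\int_\gamma f\vt_r^{-1}\Omega$, where $\gamma$ is a torus at infinity for $r$. By Proposition \ref{Nodes}, this extends the definition in \cite{Man}. Write $c_r(f)$ for the coefficient of $\vt_r$ in $f$.

\begin{thm}\label{Fock}
If $r$ is real, then $\Tr_r=c_r$ for every $t$. If $r$ is not real, then there are a point $q\neq0$ and a nonzero polynomial $\alpha\in\ZZ_{\geq0}[y]$ such that
\[
\Tr_r(\vt_r\vt_q)=0\qquad\text{and}\qquad c_r(\vt_r\vt_q)=\alpha(t).
\]
In particular, $\Tr_r\neq c_r$ when $t$ is generic or positive.
\end{thm}
\begin{proof}
If $r$ is real, then $\vt_r=Z_r$ by Lemma \ref{Real}, and we apply Theorem \ref{Inversion}(2).

Otherwise $\iota(\vt_r)\neq z^r$. The coefficient of $z^r$ is exactly $1$ by Lemma \ref{Coefficient}, so some $y^az^m$ with $m\neq r$ occurs. Put $q=r-m$. Then $y^az^r$ occurs in $\iota(\vt_r\vt_q)$, so the coefficient $\alpha$ of $\vt_r$ in $\vt_r\vt_q$ is nonzero. On the other hand, $\Tr_r(\vt_r\vt_q)=\int_\gamma\vt_q\Omega=0$.
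\end{proof}

\begin{cor}\label{FiniteType}
In case \textup{(S)}, $r$ is real if and only if it lies in the cluster complex. In both cases \textup{(S)} and \textup{(C)}, every $r$ is real if and only if $V$ is of finite type.
\end{cor}
\begin{proof}
Consider case (S), where finite type means that the cluster complex is the whole tropicalization. If $r$ is in the cluster complex, then $\Tr_r=c_r$ for generic $t$ by \cite[Theorem 1.1]{Man}. So $r$ is real by Theorem \ref{Fock}.

Suppose that $r$ is not in the cluster complex. By its definition \cite[\S3.6]{Man}, the straight line in the tropicalization which goes to infinity parallel to $r$ then wraps; that is, it meets every ray other than that of $r$. Reverse this line and rescale it. For every $Q$ near the ray of $r$ on one side, we obtain an unbent broken line which ends at $Q$ after almost a full turn. Its final monomial does not depend on $Q$.

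The short straight line also ends at $Q$. Under the bijection of broken lines in \cite[\S3]{GHK}, these give two distinct contributions to $\vt_{r,Q}$. So $F_1\neq1$ for the flag on that side, and $r$ is not real by Lemma \ref{Real}.

Now consider case (C). In finite type the cluster chambers cover $M_\RR$. Every theta function is then a cluster monomial \cite[\S4]{GHKK}, and every $r$ is real.

In infinite type, some seed has exchange matrix entries with $b_{ij}b_{ji}\leq-4$ \cite[Theorem 1.8]{FZ}. Under mutation, theta functions are preserved up to monomials in $y$, and their labels change by a homogeneous map \cite[Proposition 3.6]{GHKK}. So the existence of a non-real point does not depend on the seed. We may thus assume that the first two coordinates of $u_1$ and $u_2$ are $(0,b)$ and $(-c,0)$, where $b,c>0$ and $bc\geq4$.

Put $r=2e_1-be_2$. Let $Q$ be a generic point with $Q_1>0>Q_2$ and $bQ_1+2Q_2<0$. We construct a broken line which bends on $\{m_1=0\}$ using $x_1^2$, and then on $\{m_2=0\}$ using $x_2^b$. The first two coordinates of its exponents are
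\[
(2,-b),\qquad(2,b),\qquad(2-bc,\,b).
\]
Tracing backwards from $Q$ in the last direction, we reach $\{m_2=0\}$ at a point with $m_1=Q_1+(bc-2)Q_2/b$. This is negative because $bc-2\geq2$. From there, the direction $(2,b)$ leads back to $\{m_1=0\}$. So the broken line exists.

Choose a flag at $r$ such that $bm_1+2m_2$ is negative on $r_2$. Then every $\cC_L$ contains points $Q$ as above. So $x_1^2x_2^b$ occurs in $F_1$, and $r$ is not real.
\end{proof}

\begin{rmk}
Both conditions of \cite[Theorem 1.1]{Man} remain sufficient in case (C). Points of the cluster complex are real, so Theorem \ref{Fock} applies to them. For the other condition, suppose that $r$ is outside the strong convex hull of $q$. This means that $\deg_v(\vt_q)<\deg_v(\vt_r)$ for some $v$, and we may take $v$ in the open normal cone of a vertex of $\vt_r$. The expansion of $\vt_q/\vt_r$ at that vertex has only terms of negative $v$-degree. So $\Tr_r(\vt_q)=0$ for generic $t$ by Proposition \ref{Vertices}, and then for all $t$ because \eqref{Geometric} is a polynomial in $t$.
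\end{rmk}

\end{document}
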